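# Relative Gromov-Witten invariants from a flux inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of the relative Gromov-Witten invariants of Ionel and Parker, including their refinement by rim tori. Compactness comes from Stokes' theorem and Bloch's theorem, and the dimension count from one condition in a Jacobian. Semipositivity has to be assumed of the pair $(X,V)$: an example shows that the theorem fails if it is assumed only of $X$ and $V$ separately.

Let $V$ be a codimension-two symplectic submanifold of a closed symplectic manifold $X$. Relative Gromov-Witten invariants count the $(J,\nu)$-holomorphic maps into $X$ that meet $V$ only at marked points, with prescribed multiplicities. Ionel and Parker [IP] compactify the space of such maps by "$V$-stable maps". They send the compactification to
$$\overline{\mathcal M}_{g,n+\ell}\times X^n\times\mathcal H,$$
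where $\mathcal H$ is a covering of $V^\ell$ that records homology in $X\setminus V$. Their main result ([IP, Theorems 7.4 and 8.1]) is that this space is compact, that its irreducible frontier has codimension two, and that its image carries a homology class independent of $(J,\nu)$.

The difficulty is that components of a limit can fall into $V$. In [IP] they are recovered by repeatedly rescaling the maps into a compactified normal bundle. Each round needs new almost complex structures, an energy threshold, a capping of the domain and another application of Gromov compactness. Dimensions are then counted using weighted Sobolev spaces and a stratification of the space of Fredholm operators.

We work instead with one real function. Let $\sigma$ be a section of a line bundle that cuts out $V$, and put $u=\log|\sigma\circ f|$. Stokes' theorem gives
$$\int_{\{u\in I\}}|du|^2\le K(1+|I|)$$
for every interval $I$. This inequality is conformally invariant, so it survives degeneration of the domain. It is unchanged when a constant is added to $u$, so it holds at all distances from $V$ at once. Bloch's theorem turns it into a Harnack inequality, which produces a meromorphic section on every component of the ordinary Gromov limit. The existence of that section is a condition in the Jacobian, and each component in $V$ then costs exactly one complex dimension.

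One hypothesis has to be changed. Theorem 8.1 of [IP] assumes either that the moduli space is generically irreducible or that $X$ and $V$ are semipositive. If the second alternative is read as a condition on the two manifolds separately, the theorem is false; Proposition 7.2 is a counterexample. We prove the theorem under the first alternative, and under semipositivity of the *pair* (Definition 5.4), which covers all the examples in [IP].

The definitions of $V$-compatible pairs, $V$-stable maps and $\mathcal H$ are those of [IP], but we use none of its lemmas. Li and Ruan [LR] gave a construction by neck stretching. Tehrani and Zinger observed that the semipositivity hypothesis of [IP] needs correction [FZ1], and made the topology of $\mathcal H$ precise [FZ2]. The closest work is by Farajzadeh-Tehrani [F1], [F2], who treats normal crossings divisors by rescaling and with the logarithmic tangent bundle. From it we take the use of one meromorphic section per component, its reading as a condition in the Jacobian, and the role of spheres with two contact points. Such sections also appear algebraically, for instance in [FP]. The integral above is akin to Hofer's energy [H], and estimating it by truncation is familiar from elliptic equations with measure data [BG]. Our handling of tangencies and bubble trees adapts [CM], [MS] and [RT].

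**Contents**

1. $V$-compatible pairs and normal sections
2. The flux inequality
3. Compactness
4. Rim tori
5. Dimension counts
6. Relative invariants
7. Examples

Appendix

## 1. $V$-compatible pairs and normal sections

This section fixes notation and derives the linear equation on which the rest depends.

Let $(X,\omega)$ be closed and connected, of dimension $2m$. The closed submanifold $V$ may be disconnected. Fix $g$, $n$, a class $A\in H_2(X;\mathbb Z)$, and positive integers $s_1,\dots,s_\ell$ with sum $A\cdot V$. Put $N=n+\ell$ and assume $2g+N\ge3$. The first $n$ marked points have multiplicity $0$, and the others have multiplicities $s_i$. Set
$$c(A)=c_1(X)[A]-A\cdot V,\qquad d=c(A)+(m-3)(1-g)+N. \tag{1.1}$$

As in [RT] and [IP], fix a finite cover $B\to\overline{\mathcal M}_{g,N}$ by a projective manifold that carries a family $\mathcal U\to B$ of stable curves [ACG, Ch. XVI]. Embed $\mathcal U$ in a projective space $\mathbb P$. A pair $(J,\nu)$ consists of an $\omega$-compatible $J$ and an antilinear section $\nu$ of $\mathrm{Hom}(T\mathbb P,TX)$ over $\mathbb P\times X$.

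A *stable map* is a map $F=(\phi,f):C\to\mathbb P\times X$ from a marked nodal curve, with finite automorphism group, such that $\phi$ is the stabilization map onto a fiber $\mathcal U_b$ and
$$df+J\,df\,j=2\nu\,d\phi .$$
Components on which $\phi$ is nonconstant are *principal*. The others are $J$-holomorphic spheres, called *bubbles*, and constant bubbles are *ghosts*. The map is *irreducible* if its nonconstant bubbles are simple and have distinct images. *Special points* are marked points and branches of nodes.

The map $F$ is holomorphic for a tame almost complex structure on $\mathbb P\times X$, and its energy is bounded in terms of its class. We use three standard facts. They hold uniformly for convergent sequences $(J_k,\nu_k)$, and $K$ always denotes a constant independent of $k$.

- **(S1)** A sequence of stable maps of bounded energy has a subsequence that converges uniformly, smoothly away from the nodes, and without loss of energy in the necks [RT].
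- **(S2)** A holomorphic cylinder $[-1,T+1]\times S^1$ of sufficiently small energy $E$ satisfies $|dF|\le K\sqrt E\,(e^{-\tau/2}+e^{(\tau-T)/2})$ for $0\le\tau\le T$ [MS, §§4.3, 4.7].
- **(S3)** On a disk, the Cauchy transform $\theta$ of a bounded function $\alpha$ solves $\theta_{\bar z}=\alpha$ and has $C^0\cap W^{1,2}$ norm at most $K\sup|\alpha|$. Every solution of $\xi_{\bar z}=\alpha\xi$ is $e^\theta$ times a holomorphic function.

**Definition 1.1.** The space $\mathcal J^V$ consists of the pairs $(J,\nu)$ such that, along $V$,

(a) $J$ preserves $TV$, and the vector fields $\nu(w)$, $w\in T\mathbb P$, are tangent to $V$;

(b) the Nijenhuis tensor $N_J(v,\cdot)$ has values in $TV$ for $v\in TV$;

(c) the Lie derivatives $\mathcal L_{\nu(w)}J$ have values in $TV$.

This is [IP, Definition 3.2]; to compare (c), use $(\mathcal L_ZJ)\xi=(\nabla_ZJ)\xi-\nabla_{J\xi}Z+J\nabla_\xi Z$.

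Fix a Hermitian line bundle $L\to X$ with a unitary connection, and a section $\sigma_0$ that cuts out the oriented submanifold $V$ transversally. Given $J$ satisfying (a), put $\sigma=\sigma_0+\mu\bar\sigma_0$. Here $\mu\in\Gamma(L^2)$ has $|\mu|<1$, is chosen along $V$ to make $\nabla\sigma$ complex linear there, and is extended by a fixed rule. By (a) and Taylor's formula,
$$\nabla\sigma\circ J-i\nabla\sigma=\sigma\beta_1+\bar\sigma\beta_2,\qquad \nabla\sigma\circ\nu=\sigma\nu_1+\bar\sigma\nu_2, \tag{1.2}$$
with smooth coefficients that can be chosen to depend smoothly on $(J,\nu)$.

**Lemma 1.2.** *Assume* (a). *Then* (b) *holds if and only if $\beta_2$ vanishes on $TV$, and* (c) *holds if and only if $\nu_2$ vanishes along $V$.*

*Proof.* Let $x$ be $\sigma$ in a local frame. Replacing $\nabla\sigma$ by $dx$ changes only $\beta_1$ and $\nu_1$. For a vector field $Z$ tangent to $V$ along $V$, write $dx(Z)=xZ_1+\bar xZ_2$. Along $V$ we have $\mathcal L_Zdx=Z_1dx+Z_2d\bar x$ and $\mathcal L_Z(dx\circ J-i\,dx)=0$. Hence
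$$dx\circ\mathcal L_ZJ=2iZ_2\,d\bar x .$$
Taking $Z=\nu(w)$ gives the second assertion. The first follows from $(JZ)_2=iZ_2+\beta_2(Z)$ and $N_J(Z,\cdot)=\mathcal L_{JZ}J-J\mathcal L_ZJ$. ∎

Applying $\nabla\sigma$ to the equation for $f$ shows that $\xi=f^*\sigma$ satisfies
$$\bar\partial\xi=a_1\xi+a_2\bar\xi,\qquad a_i=\big(\nu_i\,d\phi-\tfrac12\beta_i\,df\,j\big)^{0,1},\qquad |a_i|\le K|dF|, \tag{1.3}$$
where $\bar\partial=\nabla^{0,1}$. If $f$ maps into $V$, then $a_2=0$ by Lemma 1.2, so $\bar\partial-a_1$ makes $f^*L$ a holomorphic line bundle $N_f$. This operator is the normal part of the linearized equation, called $D^N$ in [IP].

**Definition 1.3.** On a component not mapped into $V$, the *normal section* is $f^*\sigma$. On a component mapped into $V$, a *normal section* is any nonzero meromorphic section of $N_f$.

In the first case the zeros are isolated and of positive order, by (S3). In both cases the section solves (1.3), and
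$$\sum_z\operatorname{ord}_z\xi=[f]\cdot V. \tag{1.4}$$

## 2. The flux inequality

We now show that normal sections converge once they are divided by suitable constants.

**Lemma 2.1.** *Let $\xi$ be a normal section on a closed curve, and let $u=\log|\xi|$. For every bounded open interval $I$,*
$$\int_{\{u\in I\}}|du|^2\le K(1+|I|), \tag{2.1}$$
*where $K$ depends only on bounds for $(J,\nu)$, the energy, and $\sum|\operatorname{ord}_z\xi|$.*

*Proof.* Write $\nabla\xi/\xi=du+i\vartheta$. Then $i\,d\vartheta$ is the curvature of $f^*L$, so $|d\vartheta|\le K|dF|^2$. Equation (1.3) gives $\vartheta=*du+\gamma$ with $|\gamma|\le K|dF|$.

Let $\chi:\mathbb R\to[0,|I|]$ be continuous, with slope $1$ on $I$ and slope $0$ elsewhere. Near each zero or pole $\chi(u)$ is constant, and the integral of $\vartheta$ over a shrinking circle tends to $2\pi$ times the order. Stokes' theorem for $\chi(u)\vartheta$ therefore gives
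$$\int_{\{u\in I\}}du\wedge\vartheta\le|I|\Big(\int|d\vartheta|+2\pi\sum|\operatorname{ord}_z\xi|\Big).$$
The integrand on the left is at least $\frac12|du|^2-\frac12|\gamma|^2$. ∎

Note that (2.1) persists, with a new $K$, if we add to $u$ a function bounded in $C^0\cap W^{1,2}$.

**Lemma 2.2.** *If $G$ is holomorphic on the disk of radius $r$ about $z_0$ and $\operatorname{Re}G$ satisfies* (2.1), *then $|G'(z_0)|\le K'/r$, with $K'$ depending only on $K$.*

*Proof.* By Bloch's theorem [C, Ch. XII], the image of $G$ contains a disk of radius $R=r|G'(z_0)|/100$. The real parts of its points fill an interval of length $2R$. Comparing areas gives $\pi R^2\le K(1+2R)$. ∎

**Proposition 2.3.** *Let $(J_k,\nu_k)\to(J,\nu)$ in $\mathcal J^V$. Let holomorphic maps $F_k$ from smooth connected marked curves to $\mathbb P\times X$ converge, as in* (S1), *to $F:C\to\mathbb P\times X$. Let $\xi_k$ be normal sections whose zeros and poles lie at marked points and have orders independent of $k$.*

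*After passing to a subsequence, each component $C_i$ has constants $\rho_{k,i}>0$ such that $\xi_k/\rho_{k,i}$ converges to a normal section $\xi_i$, smoothly away from the nodes and the marked points of nonzero order. Moreover:*

(i) *$\xi_i$ has zeros and poles only at special points, and has the same orders as $\xi_k$ at marked points.*

(ii) *The orders at the two branches of a node are opposite.*

(iii) *Suppose $C_i$ meets $C_j$ at a node $y$. If $\xi_i$ has a zero there, then $\rho_{k,j}/\rho_{k,i}\to0$. If its order there is $0$, then $\rho_{k,j}/\rho_{k,i}\to\xi_i(y)/\xi_j(y)$.*

*Proof.* Take a small disk in $C_i$ avoiding the excluded points, with convergent holomorphic coordinates and a unitary frame of $L$. By (1.3) and (S3), $\xi_k=\exp(\theta_k+G_k)$ there, with $\theta_k$ bounded in $C^0\cap W^{1,2}$ and $G_k$ holomorphic. The two lemmas bound $G_k'$ on a smaller disk. So $\log|\xi_k|$ has bounded oscillation on compact subsets of the punctured component.

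Let $\rho_{k,i}$ be $|\xi_k|$ at a base point. Then $\xi_k/\rho_{k,i}$ solves the real-linear equation (1.3), and its norm is locally bounded above and away from zero. By elliptic estimates, a subsequence converges to a nowhere vanishing solution $\xi_i$.

If $C_i$ is not mapped into $V$, then $\xi_k\to f^*\sigma$, and we may take $\rho_{k,i}=1$. Otherwise $\xi_i$ is a holomorphic section of $N_f$ on the punctured component, and it satisfies (2.1) by Fatou's lemma. Near a puncture $z=0$, represent it by a function $q$ in a holomorphic frame. Lemma 2.2, applied to $\log q$ on the disk of radius $|z|$ about $z$, gives $|q'/q|\le K/|z|$. So $\xi_i$ is meromorphic.

Orders are winding numbers on small circles, and these pass to the limit. Since $\xi_k$ has no zeros or poles in the necks, (i) and (ii) follow.

For (iii), let $t=\operatorname{ord}_y\xi_i$. Write the neck between the two circles of radius $\delta$ about $y$ as $[0,T_k]\times S^1$, with coordinate $\zeta=\tau+i\varphi$ starting on the side of $C_i$. There $\xi_k=\exp(-t\zeta+H_k)$, where $H_k$ is single valued and $|\partial_{\bar\zeta}H_k|\le K|dF_k|$. The $\tau$-derivative of the mean of $H_k$ over $S^1$ is twice the mean of $\partial_{\bar\zeta}H_k$. By (S2), the means at the two ends differ by at most $K\sqrt E$, where $E$ is the energy of a slightly longer neck. For fixed $\delta$, taking real parts gives
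$$\log(\rho_{k,j}/\rho_{k,i})=-tT_k+O(1),$$
which settles the case $t>0$. If $t=0$, let $k\to\infty$ and then $\delta\to0$, so that $E\to0$. The exponentials of the two means, divided by $\rho_{k,i}$ and $\rho_{k,j}$, tend to $\xi_i(y)$ and $\xi_j(y)$. ∎

## 3. Compactness

The layers of [IP] can now be read off by comparing the constants $\rho_{k,i}$.

**Definition 3.1.** A *$V$-stable map* is a stable map of class $A$, together with a *layer* $\lambda_i\in\{0,\dots,r\}$ and a normal section $\xi_i$ for each component, such that:

(a) layer $0$ consists of the components not mapped into $V$, and the other layers are nonempty;

(b) zeros and poles occur only at special points, and the order at a marked point is its multiplicity;

(c) the two orders at a node are opposite. If they are nonzero, the zero lies in a lower layer than the pole. If they are zero, the branches lie in the same layer and the sections agree.

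The sections in each positive layer are taken up to a common factor in $\mathbb C^*$.

Let $\overline{\mathcal M}$ be the space of $V$-stable maps. Let $\mathcal M\subset\overline{\mathcal M}$ consist of those with smooth domain not mapped into $V$.

We say that $F_k\to F$ if the stable maps converge, each layer $\lambda$ of $F$ comes from one layer of $F_k$ in a weakly order-preserving way, and there are constants $\rho_{k,\lambda}$ with $\xi_k/\rho_{k,\lambda}\to\xi$ on that layer away from special points. We also require $\rho_{k,\lambda'}/\rho_{k,\lambda}\to0$ whenever $\lambda<\lambda'$ come from the same layer.

**Theorem 3.2.** *If $(J_k,\nu_k)\to(J,\nu)$ in $\mathcal J^V$, every sequence of $V$-stable maps $F_k$ for $(J_k,\nu_k)$ has a subsequence converging to a $V$-stable map for $(J,\nu)$.*

*Proof.* The energy bounds the number of components and their intersection numbers with $V$. The poles in each layer match zeros in lower layers, so (1.4) bounds all orders by induction on the layer. We may thus assume that the dual graphs, orders and layers do not depend on $k$.

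Apply (S1), and then Proposition 2.3 to each component of $F_k$ with its special points marked. Pass to a subsequence on which all ratios $\rho_{k,i}/\rho_{k,j}$ converge in $[0,\infty]$. Order the components of the limit first by the layer they come from, and then by decreasing size of $\rho_{k,i}$. Two components share a layer if they come from the same layer and their ratio has a finite positive limit. Use a single sequence of constants for each layer.

Among the components coming from layer $0$, those in $V$ are exactly those with $\rho_{k,i}\to0$. This gives (a). Proposition 2.3 gives (b), and (c) at the new nodes. At an old node the orders are unchanged. If they are nonzero, the order of the layers is inherited. If they are zero, the two values of $\xi_k$ agree, so the branches stay in one layer and the limiting values agree. ∎

## 4. Rim tori

The covering $\mathcal H$ need not be compact, so we must check that the data it records converge.

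Let
$$\widehat X=\{(x,q): q\in L_x,\ |q|=1,\ \sigma(x)\in\mathbb R_{\ge0}\,q\}.$$
This is $X\setminus V$ with a circle $S_v$ attached over each $v\in V$. The real-linear map $\sigma_0\mapsto\sigma$ identifies the spaces $\widehat X$ for different $J$.

A point of $\mathcal H$ consists of $(v_1,\dots,v_\ell)\in V^\ell$ and a class in $H_2(\widehat X,\bigcup S_{v_i})$ that projects to $A$ and has boundary $-\sum s_i[S_{v_i}]$. A path in $V^\ell$ transports such classes, by adding the cylinders that the circles sweep out. This makes $\mathcal H\to V^\ell$ a covering with countable fibers. It is the space $\mathcal H^V_{X,A,s}$ of [IP]. A map in $\mathcal M$ lifts to $\widehat X$ and so defines a point $h(F)\in\mathcal H$.

**Lemma 4.1.** *The map $h$ extends to $\overline{\mathcal M}$, and $F_k\to F$ implies $h(F_k)\to h(F)$.*

*Proof.* Choose a small coordinate ball $O$ about the image of each special point. Its preimage $\widehat O\subset\widehat X$ is homotopy equivalent to a point or a circle, so $H_2(\widehat O)=0$. Remove from the domain disks about the special points that map into these balls, and lift the rest by $(f,\xi/|\xi|)$.

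By Definition 3.1, the two boundary circles at a node bound a chain in $\widehat O$. The circle at a marked point bounds together with the prescribed multiple of the fiber $S_v$. Add these chains. The resulting class $h(F)$ does not depend on them, because $H_2(\widehat O)=0$. Multiplying the sections by constants changes the lift by a homotopy and does not change the class.

Suppose $F_k\to F$. Along any subsequence on which the phases of the $\rho_{k,\lambda}$ converge, the lifts converge uniformly outside the disks. The rest of the chain for $F_k$ lies in the same sets $\widehat O$. Since $H_2(\widehat O)=0$, the class $h(F_k)$ is the transport of $h(F)$ along a short path. ∎

We thus have a map, continuous along convergent sequences,
$$\varepsilon=(b,\mathrm{ev},h):\overline{\mathcal M}\longrightarrow B\times X^n\times\mathcal H. \tag{4.1}$$

## 5. Dimension counts

To bound the image of the frontier we can forget the layers and most of the sections. What remains is the following.

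**Definition 5.1.** A *configuration* consists of

- a point $b\in B$ and a $(J,\nu)$-holomorphic map on each component of the normalization of $\mathcal U_b$ (this principal part may be omitted);
- finitely many unparametrized simple $J$-holomorphic spheres with distinct images;
- a finite set $Z$ on the disjoint union of these curves, containing the special points of $\mathcal U_b$, and a partition of $Z$ into *blocks* on each of which $f$ is constant.

Every curve other than a sphere in $V$ must have a normal section with all its zeros and poles in $Z$.

The *type* of a configuration records its discrete data, including the orders of these sections and the stratum containing $b$. Here $B$ is divided into finitely many manifolds over which $\mathcal U$ has constant topology. There are countably many types.

Let $v$ be the number of curves in $V$. For a block $W$, put $m_W=m-1$ if $f(W)\in V$, and $m_W=m$ otherwise. Define
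$$\Delta=\sum_{\text{curves }\Sigma}\big(c(\Sigma)+(m-3)(1-g_\Sigma)\big)-v+\sum_{\text{blocks }W}\big(|W|-m_W(|W|-1)\big). \tag{5.1}$$

**Proposition 5.2.** *For generic $(J,\nu)\in\mathcal J^V$, the configurations of each type form a manifold of dimension at most $2\Delta$, and $\mathcal M$ is an oriented manifold of dimension $2d$. Over a generic path between two generic pairs the dimensions increase by one, and $\mathcal M$ gives an oriented cobordism. In either case, only types with $\Delta\ge0$ occur.*

*Proof.* Work with Sobolev maps having enough derivatives, with target $V$ for the curves in $V$. A type is cut out by four kinds of equations:

1. the Cauchy-Riemann equation on each curve;
2. on a curve not in $V$, at a point of order $t$, the equations $\partial_z^k(x\circ f)=0$ for $0\le k<t$, where $x$ is $\sigma$ in a local frame;
3. on a principal curve in $V$ with orders $t_z$, the vanishing of $N_f(-\sum t_zz)$ in the Jacobian;
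4. the constancy of $f$ on each block, as a map to $V$ or to $X\setminus V$.

By (1.3), the lowest Taylor term of $x\circ f$ is holomorphic. So (2) says that the order is at least $t$, and (1.4) then forces equality and excludes other zeros.

A curve $\Sigma$ with $k$ points of $Z$ contributes at most $3g_\Sigma-3+k$ domain moduli, counting automorphisms negatively. If it is not in $V$, equations (1) and (2) add $c(\Sigma)+m(1-g_\Sigma)$ to the complex index. If it is in $V$, then $c(\Sigma)=c_1(V)[\Sigma]$, and equations (1) and (3) add
$$c(\Sigma)+(m-1)(1-g_\Sigma)-g_\Sigma=c(\Sigma)+m(1-g_\Sigma)-1.$$
With (4) this gives (5.1). By the Sard-Smale argument [MS, §3.2], it remains to show that the linearization is onto when $(J,\nu)$ also varies.

Fix a curve $\Sigma$, with linearized Cauchy-Riemann operator $D$. If $\Sigma$ is principal, let $O=\Sigma\setminus Z$. If it is a sphere, also remove the critical points and the points that share their image with another point of one of the spheres. The complement of $O$ is closed and countable [MS, §§2.4–2.5].

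Every $(0,1)$-form compactly supported in $O$ is produced by varying $\nu$ near the graph of a principal curve, or $J$ near the image of a sphere [MS, Lemma 3.2.2]. If $\Sigma$ is not in $V$, the variation is supported off $V$. If it is in $V$, the variation is made on $V$ and extended by Lemma A.1. Since $O$ is dense, these forms span the cokernel of $D$.

Next, near a point $z=0$ of $Z$, write $D\zeta=\zeta_{\bar z}+P\zeta+Q\bar\zeta$. For any vector $\eta_0$ and any $k\ge0$, the equation
$$\eta_{\bar z}+P\eta+(\bar z/z)^kQ\bar\eta=0,\qquad \eta(0)=\eta_0,$$
has bounded coefficients. It is solved on a small disk by the Cauchy transform and the contraction principle. Then $\zeta=z^k\eta$ is a smooth local solution of $D\zeta=0$ with leading term $z^k\eta_0$. Cut it off in an annulus contained in $O$, and cancel the error by a variation as above. By induction on $k$, these solutions realize all values at $Z$ and all derivatives occurring in (2).

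For (3), choose a complex-linear bundle map $\iota:L\to TX$ that inverts $\nabla\sigma$ on the normal bundle of $V$. Let $\gamma$ be a $(0,1)$-form on $\mathbb P$ supported near a compact subset of $\phi(O)$. Adding $\gamma\otimes\iota(\sigma)$ to $\nu$ changes neither $\nu$ nor $\nu_2$ along $V$, and it adds $\phi^*\gamma$ to $a_1$. Such forms span $H^{0,1}(\Sigma)$, the tangent space of the Jacobian.

Now treat the equations in this order: spheres in $V$, other spheres, principal curves in $V$, equations (3), other principal curves. The variations used at each stage do not disturb the earlier stages. So the linearization is onto.

For $\mathcal M$ the index is exactly $2d$. Modulo compact operators, the linearization is a complex Cauchy-Riemann operator stabilized by complex vector spaces. This orients its determinant line, also over a path. ∎

Say that a configuration *carries* $F\in\overline{\mathcal M}$ if it has the same point $b$, and the values of $F$ at the marked points are among its values on $Z$.

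**Proposition 5.3.** *Every irreducible $F\in\overline{\mathcal M}\setminus\mathcal M$ is carried by a configuration with $\Delta\le d-1$. For generic $(J,\nu)$, these $V$-stable maps lie in countably many families of real dimension at most $2d-2$.*

*Proof.* Suppose $F$ has $v$ components in $V$, $r$ positive layers, and $e$ nodes, of which $e_0$ map off $V$. If $v=0$ there are no poles, so $e=e_0$. Hence $F\notin\mathcal M$ implies $v+e_0\ge r+e_0\ge1$.

Evaluate (5.1) on all components of $F$, taking the nodes and the marked points as blocks. A marked point contributes $1$. A node contributes $3-m$ if it maps to $V$, and $2-m$ otherwise. Since $\sum(1-g_\Sigma)=1-g+e$, the total is
$$d-v-e_0 .$$

Now delete the ghosts one at a time, merging the $k\ge3$ blocks that meet each. These blocks are distinct because the ghosts form trees. Each deletion lowers (5.1) by $k-3$, which is the number of moduli of the ghost. The result is the required configuration.

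Finally, the normal sections are determined by their orders up to one factor for each component in $V$, and $r$ factors are divided out. So $F$ depends on at most $(d-v-e_0)+(v-r)\le d-1$ complex parameters. ∎

This is all that the irreducible case requires. For reducible maps we need the following condition, which is modeled on [F2, Definition 1.6] but does not require $V$ to be nef.

**Definition 5.4.** Put $r_V=2$ if every spherical class $E$ of $V$ with $\omega(E)>0$ has $E\cdot V\ge0$, and $r_V=\infty$ otherwise. The pair $(X,V)$ is *semipositive* if $c(E)\ge0$ for each class $E$ with $\omega(E)>0$ such that either

(i) $E$ is spherical in $V$ and $c(E)+m-4\ge0$, or

(ii) $E$ is spherical in $X$, $E\cdot V\ge0$, and $c(E)+m-3+\min(E\cdot V,r_V)\ge0$.

Case (i) is the semipositivity of $V$. When $V$ is empty, case (ii) is the semipositivity of $X$.

**Proposition 5.5.** *Let $(X,V)$ be semipositive, and let $(J,\nu)$ be generic or lie on a generic path. Then every $F\in\overline{\mathcal M}\setminus\mathcal M$ is carried by a configuration with $\Delta\le d-1$.*

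*Proof. Step 1: every bubble has $c\ge0$.* The bubbles form trees. An *end* of a tree is a marked point on it or a node joining it to a principal component. Since stabilization contracts the tree, it has at most two ends.

Let a bubble cover the simple sphere $S$. If $S\subset V$, Proposition 5.2 gives $c(S)+m-4\ge0$. Otherwise it gives $c(S)+m-3+k\ge0$, where $k\le S\cdot V$ is the number of points of the sphere mapped to $V$.

Suppose $r_V=2$ and $S\not\subset V$. A zero on the bubble cannot be a node that cuts off a subtree without ends, since by (1.4) that subtree would meet $V$ negatively. So different zeros lead to different ends, and $k\le2$. In all cases Definition 5.4 gives $c(S)\ge0$.

*Step 2: the configuration.* Let $\mathcal U_b$ have $e$ nodes, and call one branch of each a *closing point*. Root each tree at its attaching point that is not closing. The special point of a bubble that faces the root is its *entry*. List the nonconstant bubbles with ancestors first. Call one *new* if it is the first with its image, and *repeated* otherwise. Let $S_1,\dots,S_p$ be the simple spheres under the new bubbles, in order.

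Take the principal components and the $S_j$. Let $Z$ be the image on them of all special points of nonghost components, partitioned by the value of $f$. Let $Y$ be the set of values of $f$ at marked points, closing points and entries of new bubbles. Thus $|Y|\le N+e+p$.

We use one consequence of (1.4):

(∗) *The orders at the points of nonghost components adjacent to a maximal tree of ghosts add up to the total multiplicity of the marked points on that tree.*

A node between two nonghost components counts here as an empty tree.

We claim that each $y\in f(Z)\setminus Y$ is the value at the entry of a repeated bubble, and that this bubble can be chosen in $V$ if $y\in V$. Every special point is a marked point, a closing point or the entry of a nonconstant bubble, or else leads to one by moving away from the root through ghosts. This gives the first assertion.

Suppose $y\in V$ and the bubble found is not in $V$. The new bubble with the same image has a zero $z$ with value $y$. Since $y\notin Y$, the point $z$ is a node facing away from the root, and the ghosts beyond it meet no marked or closing point. By (∗), an entry adjacent to these ghosts is a pole. Its bubble lies in $V$, and it is repeated because $y\notin Y$. This proves the claim.

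*Step 3: the count for $m\ge2$.* Delete the one-point blocks with value outside $Y$. By the claim, each is a point of a sphere in $V$, or a point of a sphere with value off $V$. So we still have a configuration, and it carries $F$.

A block contributes $1-(m_W-1)(|W|-1)$ to (5.1). If its value is outside $Y$ and off $V$, this is at most $2-m\le0$. If its value is outside $Y$ and in $V$, this is at most $3-m\le c(S)$, where $S\subset V$ underlies the repeated bubble of the claim. Different values give different bubbles. By Step 1, these contributions and $\sum c(\Sigma)$ together are at most $c(A)$.

The blocks with values in $Y$ contribute $|Y|-(m-2)R-R_0$. Here $R$ is the sum of $|W|-1$ over these blocks, and $R_0$ is the part of that sum off $V$. Order $Z$ with the non-closing principal points first, then the points of $S_1,\dots,S_p$, then the closing points. Each closing point, and each entry of a new bubble, has the same value as an earlier point, reached by moving toward the root through ghosts. So $R\ge e+p$. Since $\sum(1-g_\Sigma)=1-g+e+p$, we obtain
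$$\Delta\le d-(N+e+p-|Y|)-v-R_0 .$$

It remains to treat the case $v=R_0=0$. No tree consists only of ghosts, so $F\notin\mathcal M$ implies $e+p>0$. Take a closing point or the entry of a new bubble. Its value lies in $V$, because $R_0=0$. All points adjacent to the ghosts on its root side are zeros, because $v=0$. By (∗), those ghosts carry a marked point. One value has therefore been listed twice, and $|Y|<N+e+p$.

*Step 4: the count for $m=1$.* Keep all of $Z$, and let $R_0$ be the sum of $|W|-1$ over all blocks off $V$. Then
$$\Delta=\Big[\sum\big(c(\Sigma)-2+2g_\Sigma\big)+|Z|\Big]-v-R_0 .$$
On the components and special points of $F$ itself, the bracket equals $d$. Deleting a ghost lowers it by at least one. Every other bubble covers $X=S^2$, with $c(X)=2-|V|\ge0$, so replacing the first by $X$ does not raise the bracket. Merging each further bubble removes a term $c-2\ge-|V|$ and at least $|V|$ points, so this does not raise it either. Finally, if there are no ghosts and $v=0$, some node on a principal component maps off $V$, and $R_0\ge1$. ∎

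## 6. Relative invariants

We can now assemble the homology class.

A *$k$-pseudocycle* in a manifold is a smooth map from an oriented $k$-manifold, with precompact image, whose limit set is covered by smooth images of countably many manifolds of dimension at most $k-2$. It determines an integral homology class. This class is unchanged by oriented cobordisms with precompact image whose limit sets have dimension at most $k-1$ [Z, Theorem 1.1].

Call $\overline{\mathcal M}$ *generically irreducible* if all its elements are irreducible, both for generic pairs and along generic paths. The cobordism argument of [IP] uses the hypothesis in this sense.

**Theorem 6.1.** *Suppose that $(X,V)$ is semipositive or that $\overline{\mathcal M}$ is generically irreducible. For generic $(J,\nu)\in\mathcal J^V$, the set $\varepsilon(\overline{\mathcal M})$ is compact, $\varepsilon(\overline{\mathcal M}\setminus\mathcal M)$ has dimension at most $2d-2$, and $\varepsilon|_{\mathcal M}$ is a pseudocycle. Its class, pushed forward and divided by the degree of $B\to\overline{\mathcal M}_{g,N}$, is an element*
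$$\mathrm{GW}^V_{X,A,g,n,s}\in H_{2d}\big(\overline{\mathcal M}_{g,n+\ell}\times X^n\times\mathcal H;\mathbb Q\big)$$
*that does not depend on the generic pair. Its dimension is*
$$2d=-2K_X[A]+(\dim X-6)(1-g)+2\Big(n+\ell-\sum s_i\Big).$$

*Proof.* By Proposition 5.2, $\mathcal M$ is an oriented $2d$-manifold. By Theorem 3.2 and Lemma 4.1, $\varepsilon(\overline{\mathcal M})$ is compact and the limit set of $\varepsilon|_{\mathcal M}$ lies in $\varepsilon(\overline{\mathcal M}\setminus\mathcal M)$.

By Proposition 5.3 or 5.5, the projection of the last set to $B\times X^n\times V^\ell$ is covered by countably many manifolds of configurations, each of dimension at most $2d-2$. Pulling back the covering $\mathcal H\to V^\ell$ to these manifolds does not change their dimensions. So $\varepsilon|_{\mathcal M}$ is a pseudocycle.

By Lemma A.1, two generic pairs can be joined by a path, which we take to be generic. The same argument over this path gives an oriented cobordism with precompact image and a limit set of dimension at most $2d-1$. ∎

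## 7. Examples

We first check the hypothesis in the cases treated in [IP, §9], and then show why it had to be changed.

**Example 7.1.** A Riemann surface relative to a finite set is semipositive, since $r_V=2$ and (ii) already implies $c(E)\ge0$. For $\mathbb P^2$ relative to a line, $c>0$ on classes of positive area. For the elliptic surface $E(k)$ relative to a fiber $V$, we have $r_V=2$ and $c(E)=(1-k)E\cdot V$. A violation would need $c(E)=-1$ and $E\cdot V\ge2$, which is impossible.

Now let $X=\mathbb P(\mathcal O(-1)\oplus\mathcal O)\to\mathbb P^1$, with a Kähler structure $(\omega,J)$. Let $S$ be the zero section of $\mathcal O(-1)$, and $S_\infty$ the section at infinity. Let $V=V_0\cup V_\infty$ consist of the fibers over $0$ and $\infty$. Both $X$ and $V$ are semipositive, for dimensional reasons. The pair is not, since $c(S)=-1$ and $S\cdot V=2$.

Take $g=0$, $n=1$, $A=2[S]$ and $s=(2,2)$, so that $d=0$. The domain is $\mathbb P^1$, with contact points $z=0,\infty$. We count the maps with $f(0)\in V_0$, which is one component of the would-be class in $H_0$.

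**Proposition 7.2.** *This count is zero on one nonempty open subset of $\mathcal J^V$ and odd on another.*

*Proof.* Use base and fiber coordinates $(w,y)$ on $\mathcal O(-1)$, with second chart $(1/w,wy)$. For $\kappa\ge0$ put
$$\nu_\kappa=h\,d\bar z\otimes\partial_y,\qquad h(z,w)=\frac{1+\kappa\bar wz^2}{(1+|w|^2)(1+|z|^2)^2}.$$
Passing to $1/z$ and the second chart exchanges the coefficients $1$ and $\kappa$, up to an overall sign. The form $\nu_\kappa$ is smooth on $\mathbb P^1\times X$, is vertical, and vanishes on $S_\infty$. By Lemma 1.2, $(J,\nu_\kappa)\in\mathcal J^V$.

*Step 1: solutions for $(J,\nu_\kappa)$.* They have $w=az^2$ with $a\in\mathbb C^*$, and $y$ is a section of $\mathcal O(-2)$ with $y_{\bar z}=h(z,az^2)$. Such a section exists, and is then unique, exactly when
$$\int_{\mathbb C}h(z,az^2)=P(|a|)+\kappa\bar a\,Q(|a|)=0,$$
where
$$P(r)=\int_0^\infty\frac{\pi\,dt}{(1+r^2t^2)(1+t)^2},\qquad Q(r)=\int_0^\infty\frac{\pi t^2\,dt}{(1+r^2t^2)(1+t)^2}.$$
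Nondegenerate zeros correspond to regular solutions. The ratio $P/(rQ)$ tends to $2/\pi$ as $r\to0$ and to $\pi/2$ as $r\to\infty$. So there are no solutions for $\kappa=0$. If $\kappa\in(2/\pi,\pi/2)$ is a regular value of the ratio, there is an odd number of solutions, all regular.

By the implicit function theorem and Theorem 3.2, these counts persist on a neighborhood of $(J,\nu_\kappa)$, unless solutions $f_k$ for pairs $(J_k,\nu_k)\to(J,\nu_\kappa)$ converge to a point of $\overline{\mathcal M}\setminus\mathcal M$. We show that this forces $\kappa=2/\pi$ or $\kappa=\pi/2$.

*Step 2: the limit.* Since $A\cdot S_\infty=0$ and $S_\infty^2=1$, positivity of intersections shows that the limit misses $S_\infty$. So every nonconstant bubble covers $S$ and has at least two zeros. A tree has at most two ends, so it is a chain without ghosts. Two zeros cannot meet at a node, so the chain is a single bubble. It joins a contact point to a principal component in $V$.

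Up to the symmetry above, then, the principal component lies in $V_0$ and a double cover of $S$ is attached at $z=\infty$. That is, $w(f_k(R_k\zeta))\to\gamma\zeta^2$ for some $R_k\to\infty$ and $|\gamma|=1$. By (S2),
$$|dF_k|\le K(1+|z|)^{-3/2}+KR_k^{-1}|z/R_k|^{-1/2}(1+|z/R_k|)^{-3/2}. \tag{7.1}$$

*Step 3: the obstruction.* Off $S_\infty$, write $y=\sigma'\sigma''$. Here $\sigma'$ and $\sigma''$ are holomorphic sections, cutting out $S$ and $V_\infty$, of dual Hermitian line bundles pulled back from the base. The regular sphere $S$ persists as a $J_k$-sphere $S_k$. As in Section 1, choose $\sigma_k'\to\sigma'$ and $\sigma_k''\to\sigma''$ that cut out $S_k$ and $V_\infty$ with $J_k$-linear derivatives.

For both sections the coefficients $\beta_i$ of (1.2) tend to zero, and for $\sigma_k''$ so do the coefficients $\nu_i$. Hence $y_k=(\sigma_k'\sigma_k'')\circ f_k$ satisfies
$$\partial_{\bar z}y_k=h_k(z,f_k)+\alpha_ky_k,\qquad |\alpha_k|\le o(1)|dF_k|,\qquad y_k=O(|z|^{-2}).$$
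Here $h_k\,d\bar z=(\sigma_k''\,\nabla\sigma_k'\circ\nu_k)^{0,1}$ vanishes on $V_\infty$ and converges smoothly to $h\,d\bar z$. Near $z=\infty$ we have $h_k=\bar z^{-2}b_k(1/z,\cdot)$, where $b_k\to b$ smoothly and $b(0,w)=\kappa\bar w/(1+|w|^2)$.

By (7.1), $\int|\alpha_k(z)|\,|z-z_0|^{-1}\to0$ uniformly in $z_0$. So the Cauchy transform $\theta_k$ of $\alpha_k$ tends to zero uniformly. Stokes' theorem for $e^{-\theta_k}y_k\,dz$ gives
$$\int_{\mathbb C}e^{-\theta_k}h_k(z,f_k)=0 .$$
Split this integral into three regions, and let $k\to\infty$ and then $\delta\to0$.

- The region $|z|\le1/\delta$ contributes $\int h(z,0)=\pi$.
- The region $|z|\ge\delta R_k$ contributes $\kappa\bar\gamma\int(1+|\zeta|^4)^{-1}=\kappa\bar\gamma\pi^2/2$. Dominated convergence applies because $b_k$ vanishes on $V_\infty$.
- On the neck between them, (S2) shows that $b_k(1/z,f_k)$ differs from its value at a point of the central circle by at most $K(|z|^{-1/2}+|z/R_k|^{1/2})$. This difference contributes $O(\sqrt\delta)$. The central value tends to $b(0,0)=0$. It multiplies $\int e^{-\theta_k}\bar z^{-2}$, which is bounded, as one sees by writing $\bar z^{-2}=-\partial_{\bar z}\bar z^{-1}$ and integrating by parts.

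Thus $\pi+\kappa\bar\gamma\pi^2/2=0$, so $\kappa=2/\pi$. The symmetric case gives $\kappa=\pi/2$. ∎

## Appendix

It remains to justify the properties of $\mathcal J^V$ used in Sections 5 and 6. The correction of $J$ below follows the idea of the appendix of [IP].

**Lemma A.1.** *The space of pairs satisfying Definition* 1.1(a) *retracts smoothly onto $\mathcal J^V$, without changing $(J,\nu)$ along $V$. Hence $\mathcal J^V$ is nonempty and path-connected, and every variation of the induced pair on $V$ extends to a variation in $\mathcal J^V$.*

*Proof.* Let $\iota:L\to TX$ be as in the proof of Proposition 5.2. Extend $\beta_2|_{TV}$ to a $(0,1)$-form $\gamma$ on $X$ by a fixed linear rule. Put $T=\iota(i\bar\sigma\gamma)$, an antilinear endomorphism of $TX$ that vanishes on $V$. Then $J'=J\exp(T+T^*)$ is $\omega$-compatible and equals $J$ along $V$. On $TV$ this changes $\beta_2$ to $\beta_2-\gamma=0$, so $J'$ satisfies (b).

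Replace $\nu$ by its $J'$-antilinear part, and take $\iota$ to be $J'$-linear. Along $V$, equation (1.2) gives
$$\nu_2(jw)=-i\nu_2(w)-\beta_2(\nu(w))=-i\nu_2(w).$$
So $\nu_2|_V$ extends to a form $\gamma'$ of type $(0,1)$ on $\mathbb P$, depending on the point of $X$. Subtracting $\iota(\bar\sigma\gamma')$ from $\nu$ achieves (c). Both corrections depend smoothly on $(J,\nu)$ and vanish on $\mathcal J^V$.

Finally, an almost complex structure satisfying (a) is a section of a bundle with contractible fibers, required along $V$ to preserve the splitting $TV\oplus TV^\omega$. For each such $J$, the admissible $\nu$ form a vector space. So the space of pairs satisfying (a) is nonempty and path-connected, and variations on $V$ extend within it. The retraction transfers these properties to $\mathcal J^V$. ∎

## References

[ACG] E. Arbarello, M. Cornalba and P. Griffiths, *Geometry of Algebraic Curves* II, Springer, 2011.

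[BG] L. Boccardo and T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).

[C] J. B. Conway, *Functions of One Complex Variable*, 2nd ed., Springer, 1978.

[CM] K. Cieliebak and K. Mohnke, Symplectic hypersurfaces and transversality in Gromov-Witten theory, *J. Symplectic Geom.* 5 (2007).

[F1] M. Farajzadeh-Tehrani, Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification, *Geom. Topol.* 26 (2022); arXiv:1710.00224.

[F2] M. Farajzadeh-Tehrani, Deformation theory of log pseudo-holomorphic curves and logarithmic Ruan-Tian perturbations, arXiv:1910.05201.

[FP] G. Farkas and R. Pandharipande, The moduli space of twisted canonical divisors, *J. Inst. Math. Jussieu* 17 (2018).

[FZ1] M. F. Tehrani and A. Zinger, On symplectic sum formulas in Gromov-Witten theory, arXiv:1404.1898.

[FZ2] M. F. Tehrani and A. Zinger, On the rim tori refinement of relative Gromov-Witten invariants, arXiv:1412.8204.

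[H] H. Hofer, Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three, *Invent. Math.* 114 (1993).

[IP] E.-N. Ionel and T. H. Parker, Relative Gromov-Witten invariants, *Ann. of Math.* 157 (2003), 45–96.

[LR] A.-M. Li and Y. Ruan, Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds, *Invent. Math.* 145 (2001).

[MS] D. McDuff and D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[RT] Y. Ruan and G. Tian, Higher genus symplectic invariants and sigma models coupled with gravity, *Invent. Math.* 130 (1997).

[Z] A. Zinger, Pseudocycles and integral homology, *Trans. Amer. Math. Soc.* 360 (2008); arXiv:math/0605535.
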